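\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Precession shift of lunar and terrestrial satellites in Extended Theories of Gravity:\\ new bounds on Yukawa forces between 20 and 1500 km}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the pericentre precession of artificial satellites to constrain the Yukawa corrections, of relative strength $\alpha$ and range $\lambda=1/\beta$, that arise in Scalar-Tensor Fourth Order Gravity (STFOG). For an orbit close to an extended body the shift, unlike the anomalous acceleration, is not suppressed by the ratio of $\lambda$ to the radius of the body. We bound it from below in closed form, and apply the bound to published results for the Lunar Reconnaissance Orbiter (LRO) and LAGEOS~II. We find $|\alpha|\lesssim2.3\times10^{-6}$ at $\lambda=100$ km and $|\alpha|\lesssim1.8\times10^{-7}$ at $\lambda=700$ km. Between 20 and 1500 km, the best limits known to us on a composition-independent force are improved by factors of about 3 to 30. The LAGEOS~II limits follow from a published measurement. The lunar ones rest on published orbit accuracies and on an estimated error budget. In Non-Commutative Spectral Gravity (NCSG) we obtain $\beta>2\times10^{-4}\,{\rm m}^{-1}$, six orders of magnitude beyond the planetary bound, although still weaker than the laboratory one.
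\end{abstract}
\maketitle

\section{Introduction}

The unknown nature of dark energy and dark matter, together with the ultraviolet problems of General Relativity (GR), has motivated the study of Extended Theories of Gravity \cite{ETG}. When curvature invariants and scalar fields are added to the action, the theory acquires massive modes, each of which adds a Yukawa term to the Newtonian potential \cite{Stelle,FOG}. For one mode and a point source,
\begin{equation}\label{yuk}
\Phi(r)=-\frac{GM}{r}\left(1+\alpha\,e^{-\beta r}\right),\qquad \beta=1/\lambda\,.
\end{equation}
The new force couples universally, so it has to be sought in tests of the inverse-square law.

Capolupo, Lambiase and Tedesco \cite{CLT} constrained these terms through the perihelion advance of the planets, using the formulas of Ref.~\cite{AM}. They obtained bounds on the STFOG strengths down to the order of $10^{-4}$, at interplanetary ranges, and $\beta\gtrsim10^{-10}\,{\rm m}^{-1}$ in NCSG. The analysis was extended in Ref.~\cite{TCL}, and a recent post-Newtonian study of quadratic gravity gives $\beta\gtrsim23\,{\rm AU}^{-1}\simeq1.5\times10^{-10}\,{\rm m}^{-1}$ \cite{ZhuLi}. Modern ephemerides test long ranges very accurately \cite{Fienga}, and torsion balances exclude $|\alpha|\sim1$ down to $\lambda\simeq40\,\mu$m \cite{Lee}. A weakly coupled mode with a range of tens to hundreds of kilometres is much less constrained. Two kinds of test are available for it \cite{FT,AHN} (see \cite{recent} for recent accounts).

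\begin{itemize}
\item {\bf Comparison of accelerations} - Surface gravity agrees with the value inferred from LAGEOS to within $\Delta g/g=(-2\pm5)\times10^{-7}$ \cite{Rapp,FT}. This Earth--LAGEOS test sets the standard limit in most of the interval considered here. Only a layer of depth $\lambda$ contributes to the signal, which for a homogeneous Earth is $\Delta g/g\simeq3\alpha\lambda/2R_\oplus$. A $2\sigma$ tolerance of $10^{-6}$ gives
\begin{equation}\label{EL}
|\alpha|\lesssim4.2\times10^{-5}\,\frac{100\ {\rm km}}{\lambda}\,.
\end{equation}
The actual density of the outer layers would weaken (\ref{EL}) by up to a factor of about two. We keep the stronger form as our benchmark.

\item {\bf Pericentre precession} - The perigee of LAGEOS~II gives very strong limits for $\lambda$ of the order of $R_\oplus$ \cite{early,Iorio,LP}. With the Earth treated as a point mass, they fade rapidly below $10^3$ km.
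\end{itemize}

Here we show that precession is the better probe down to $\lambda\simeq20$ km, once the size of the source is included and a low lunar orbit is used. Several ingredients are known. The point-source shift in terms of Bessel functions is given in Ref.~\cite{Iorio}, and form factors of extended bodies in Refs.~\cite{FT,AHN,Berge,Fayet}. The extraction of an unmodelled precession from the differences between consecutive orbital arcs is the method of Ref.~\cite{LB}. A layered Earth was combined with the LAGEOS~II datum in Ref.~\cite{Burrage}, for a different force. Lunar orbiters were used in Ref.~\cite{LiZhao}, through the lunar mass and for $\lambda>10^4$ km. Berg\'e et al.\ \cite{Berge} studied the Yukawa corrections to the geopotential. They warned that gravity models fitted with Newton's law may be biased, and concluded that terrestrial gravity surveys could not yet improve the limits. What is new here is the use of the perilune of a low orbiter, the extension of the LAGEOS~II limit to short ranges with that bias taken into account, and the resulting bounds.

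In Section II we derive the shift produced by an extended source in STFOG. Sections III and IV deal with LRO and LAGEOS~II. Section V gives the bounds on STFOG and NCSG, and Section VI contains the conclusions.

\section{Scalar-Tensor-Fourth-Order Gravity}

We consider the action
\begin{equation}
{\cal S}=\int d^4x\sqrt{-g}\,\Big[f(R,Y,\phi)+\omega(\phi)\phi_{;\mu}\phi^{;\mu}+{\cal X}{\cal L}_m\Big]\,,\qquad Y=R_{\mu\nu}R^{\mu\nu}\,,
\end{equation}
with the conventions of Ref.~\cite{CLT}. The derivatives of $f$ are evaluated on the flat background, where $f_R=1$ and $\omega=1/2$. Define
\begin{equation}
m_R^2=-\frac{1}{3f_{RR}+2f_Y}\,,\quad m_Y^2=\frac1{f_Y}\,,\quad m_\phi^2=-f_{\phi\phi}\,,\quad \xi=3f_{R\phi}^2\,,\quad \eta=\frac{m_\phi}{m_R}\,,
\end{equation}
\begin{equation}\label{BD}
B=1+\xi-\eta^2\,,\qquad D=(1-\xi+\eta^2)^2-4\eta^2=B^2-4\xi\,.
\end{equation}
The weak-field potential of a point mass is then \cite{FOG,CLT}
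\begin{equation}
\Phi=-\frac{GM}{r}\Big(1+\sum_{i=\pm,Y}\alpha_i\,e^{-m_ir}\Big)\,,
\end{equation}
\begin{equation}\label{modes}
\alpha_\pm=\frac16\Big(1\pm\frac{B}{\sqrt D}\Big)\,,\qquad \alpha_Y=-\frac43\,,\qquad m_\pm^2=\frac{m_R^2}{2}\Big(1-\xi+\eta^2\pm\sqrt D\Big)\,.
\end{equation}
The shifts due to the three modes add at first order, so it is enough to treat one term of the form (\ref{yuk}).

Let the source be spherical, with density $\rho(s)$. The mean of $e^{-\beta q}/q$, with $q=|{\bf x}-{\bf x}'|$, over a shell $|{\bf x}'|=s<r=|{\bf x}|$ is
\[
\frac1{2rs}\int_{r-s}^{r+s}e^{-\beta q}\,dq=\frac{e^{-\beta r}}{r}\,\frac{\sinh\beta s}{\beta s}\,.
\]
The perturbing potential outside the source is therefore
\begin{equation}\label{V}
V(r)=-\alpha\,GM\,F(\beta)\,\frac{e^{-\beta r}}{r}\,,\qquad F(\beta)=\frac{4\pi}{M\beta}\int\rho(s)\,s\sinh(\beta s)\,ds\,.
\end{equation}
The quantities $F_i$ bounded in Ref.~\cite{CLT} are the products $\alpha_iF(m_i)$.

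\subsection{Satellite precession in fourth order gravity}

Consider an orbit outside the source, with semi-major axis $a$, eccentricity $\epsilon$, mean motion $n$ and argument of pericentre $\theta$. In terms of the eccentric anomaly $E$ one has $r=a(1-\epsilon\cos E)$ and $n\,dt=(r/a)\,dE$. The time average of (\ref{V}) is thus
\begin{equation}
\langle V\rangle=-\frac{\alpha GMF}{a}\,e^{-\beta a}\int_0^{2\pi}\frac{dE}{2\pi}\,e^{\beta a\epsilon\cos E}=-\frac{\alpha GMF}{a}\,e^{-\beta a}I_0(\beta a\epsilon)\,,
\end{equation}
where $I_k$ are the modified Bessel functions. We insert this in Lagrange's equation
\[
\dot\theta=-\frac{\sqrt{1-\epsilon^2}}{na^2\epsilon}\,\frac{\partial\langle V\rangle}{\partial\epsilon}
\]
and use $I_0'=I_1$ and $GM=n^2a^3$. To first order in $\alpha$, and for any eccentricity, the shift per revolution is
\begin{equation}\label{shift}
\Delta\theta_p=\alpha K\,,\qquad K=\pi\sqrt{1-\epsilon^2}\;F(\beta)\,(\beta a)^2e^{-\beta a}\,{\cal I}(\beta a\epsilon)\,,\qquad {\cal I}(x)\equiv\frac{2I_1(x)}{x}\geq1\,.
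\end{equation}
For $F=1$ this is the point-source result \cite{Iorio}.

No detailed model of the interior is needed to bound $K$. Suppose only that $\rho(s)\geq\rho_0$ for $s\leq R_0$. The integrand in (\ref{V}) is non-negative, so that, with $x=\beta R_0$,
\[
F\geq\frac{4\pi\rho_0}{M\beta^3}\,(x\cosh x-\sinh x)\geq\frac{2\pi\rho_0}{M\beta^3}\,(x-1)\,e^{x}\,.
\]
Substituting in (\ref{shift}) we obtain, for $\lambda<R_0$,
\begin{equation}\label{Kmin}
K\geq K_{\rm min}=K_0\Big(1-\frac{\lambda}{R_0}\Big)\,e^{-(a-R_0)/\lambda}\;{\cal I}\Big(\frac{a\epsilon}{\lambda}\Big)\,,\qquad K_0=\frac{2\pi^2\rho_0\,a^2R_0}{M}\sqrt{1-\epsilon^2}\,.
\end{equation}
If the observations allow an anomalous shift of at most $\delta$ radians per revolution, then
\begin{equation}\label{bound}
|\Delta\theta_p|\leq\delta\quad\to\quad|\alpha|\leq\frac{\delta}{K_{\rm min}}\,.
\end{equation}

The exponential in (\ref{Kmin}) contains the altitude instead of the orbital radius, and the prefactor stays finite as $\lambda/R_0\to0$. For a circular orbit grazing a homogeneous ball, $\Delta\theta_p\to3\pi\alpha/2$ in this limit. The reason is that the potential of the surface layer scales as $G\rho\lambda^2$, and its force as $G\rho\lambda$, while the precession measures $\nabla^2V=V/\lambda^2$. The factor $\lambda/R_\oplus$ that limits the Earth--LAGEOS test is thus absent. The Moon, which has no atmosphere and an accurately known gravity field, is the natural place to exploit this.

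\section{Test on the Lunar Reconnaissance Orbiter}

From December 2011 to May 2015, LRO flew in a nearly polar frozen orbit, with altitudes of about 40 km at perilune and 180 km at apolune, and with the perilune near the south pole \cite{Sloj,Maz}. With the mean lunar radius $R_M=1737.4$ km and $GM=4902.8\ {\rm km^3\,s^{-2}}$,
\begin{equation}
a=1847.4\ {\rm km}\,,\quad a\epsilon=70\ {\rm km}\,,\quad \epsilon=0.038\,,\quad n=8.82\times10^{-4}\ {\rm s^{-1}}\,,\quad n^2a\epsilon=0.0544\ {\rm m\,s^{-2}}\,.
\end{equation}
We assign to the whole Moon the density of its highland crust, $\rho_0=2550\ {\rm kg\,m^{-3}}$ \cite{Wiecz}, and so ignore the excess density of the mantle. Since the Moon rotates under the orbit, the relevant relief is its average in longitude. This amounts to a few kilometres \cite{LOLA}, which is small compared with $a\epsilon$ and with $\lambda\geq20$ km. We allow for it by lowering the radius to $R_0=1734$ km. With $M=7.346\times10^{22}$ kg,
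\begin{equation}\label{KLRO}
K_0=4.05\,,\qquad a-R_0=113.4\ {\rm km}\,.
\end{equation}

The trajectory of LRO has been reconstructed from radio tracking, with no Yukawa force, in the gravity field measured independently by the GRAIL mission \cite{Maz}. The arcs last about 2.5 days and start about two days, or 24 revolutions, apart. The dynamical parameters of an arc are the initial state, a scale factor for the solar pressure and a constant along-track acceleration. Where consecutive arcs overlap, their r.m.s.\ differences are on average
\begin{equation}\label{overlap}
d\lesssim10\ {\rm m}\quad\mbox{(total)}\,,\qquad d_r\lesssim0.5\ {\rm m}\quad\mbox{(radial)}\,.
\end{equation}
An independent solution reports still smaller differences \cite{LK}.

\subsection{Precession from the orbit overlaps}

Refitting the initial state does not remove an unmodelled precession. It turns it into jumps between arcs \cite{LB}. Let $\theta_k(t)$ be the mean argument of perilune of the $k$-th fitted arc, used on $[t_k,t_{k+1}]$, and let $u_k=\theta-\theta_k$ be its error. Within an arc $\dot u_k=\dot\theta_Y+\dot\theta_{\rm err}$, where the first term is the Yukawa rate and the second collects all modelling errors. Summing over $N$ consecutive arcs gives the identity
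\begin{equation}\label{tele}
\int_{t_1}^{t_{N+1}}\big(\dot\theta_Y+\dot\theta_{\rm err}\big)\,dt=\sum_{k=1}^{N-1}\big[\theta_{k+1}-\theta_k\big](t_{k+1})+u_N(t_{N+1})-u_1(t_1)\,,
\end{equation}
which holds however the tracking data are weighted.

The jumps are controlled by (\ref{overlap}). Let $\ell$ be the mean anomaly. To leading order in $\epsilon$, two neighbouring polar orbits differ radially by $\Delta a-a\,\Delta\epsilon\cos\ell+a\epsilon\,\Delta\ell\sin\ell$, and their mean along-track separation is $a(\Delta\theta+\Delta\ell)$. Hence $a\epsilon|\Delta\ell|\leq\sqrt2\,d_r$ and $a|\Delta\theta+\Delta\ell|\leq d$, so that
\begin{equation}
|\theta_{k+1}-\theta_k|\leq J\equiv\frac{\sqrt2\,d_r}{a\epsilon}+\frac da\simeq1.6\times10^{-5}\,.
\end{equation}
As is usual, we take the overlaps to represent the accuracy of the orbit, so that $J$ also bounds the two end terms in (\ref{tele}). The right-hand side is then at most $(N+1)J$. Manoeuvres are typically two weeks or more apart, and we take $N\geq5$. Dividing by the $24N$ revolutions, the mean residual shift is at most
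\begin{equation}\label{d1}
\delta_1=\frac65\,\frac{J}{24}=0.8\times10^{-6}\,.
\end{equation}

\subsection{Error budget}

A Yukawa shift larger than $\delta_1$ could be hidden only by an opposite secular error $\dot\theta_{\rm err}$. We now estimate the possible contributions to it.

\begin{itemize}
\item {\bf Non-gravitational forces} - LRO has a cross section of about $14\ {\rm m^2}$ and a mass of about $10^3$ kg, so the whole radiation acceleration is about $10^{-7}\ {\rm m\,s^{-2}}$. For a polar orbit, and to leading order in $\epsilon$, Gauss's equation reads
\begin{equation}\label{gauss}
\dot\theta=\frac{-A_R\cos\nu+2A_T\sin\nu}{na\epsilon}\,,
\end{equation}
where $\nu$ is the true anomaly and $A_R$, $A_T$ are the radial and transverse accelerations. By the Cauchy--Schwarz inequality, an acceleration of r.m.s.\ size $A$ gives a shift of at most
\begin{equation}\label{d2}
\delta_2=2\pi\sqrt{\frac52}\;\frac{A}{n^2a\epsilon}=1.8\times10^{-6}\,\frac{A}{10^{-8}\ {\rm m\,s^{-2}}}\,.
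\end{equation}

Most of the radiation force cancels over a year. To see this, take a circular orbit whose normal lies in the ecliptic, a uniform Moon, and a nadir-pointing spacecraft whose configuration depends only on the direction of the Sun in the orbital frame. A rotation by $\pi$ about the normal maps the annual path of the Sun onto itself, sends $\nu$ to $\nu+\pi$, and preserves $A_R$ and $A_T$. Their annual means therefore have period $\pi$ in $\nu$, and the average of (\ref{gauss}) vanishes, whatever the shape and optical properties of the spacecraft. For LRO the symmetry is broken by the eccentricity and by a tilt of a few degrees, that is, at the 10\% level.

The fitted force parameters are also ineffective in producing a precession. A constant $A_T$ averages to zero in (\ref{gauss}). The scale factor multiplies a force nearly perpendicular to the line of apsides, and such a force enters (\ref{gauss}) through $\sin2\nu$.

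We accordingly adopt $A=10^{-8}\ {\rm m\,s^{-2}}$. This lets a tenth of the whole force act permanently in the most harmful phase, although the force is modelled in the reconstruction.

\item {\bf Lunar gravity field} - Only zonal errors survive the average over the lunar rotation. At large degree $l$, the orbital average of $P_l$ is dominated by the passage over the south pole, where $\int P_l(\cos\nu)\,d\nu\simeq2/l$. With $r_p=a(1-\epsilon)$, Lagrange's equation shows that an error $\Delta\bar C_{l0}$ in a normalized coefficient gives a shift of magnitude
\[
\frac2\epsilon\,\sqrt{2l}\,\Big(\frac{R_M}{r_p}\Big)^l\,|\Delta\bar C_{l0}|\,.
\]
Independent errors of size $\sigma$ add up to about $1.7\times10^3\sigma$. The calibrated error of the GRAIL primary-mission field, 0.77 mGal up to degree 320 \cite{Lemoine}, corresponds to a uniform $\sigma\simeq7\times10^{-11}$. Taking $\sigma=10^{-10}$ gives $\delta_3\simeq0.2\times10^{-6}$.

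One may ask whether the GRAIL field could have absorbed the signal. A change of $GM$ produces no precession. To imitate a shift of $3\times10^{-6}$, the zonal coefficients would have to change by about $2\times10^{-9}$ in root-sum-square. This would cause short-period range-rate variations of order $1\,\mu{\rm m\,s^{-1}}$, which a central force does not produce, whereas the accuracy of GRAIL is near $0.03\,\mu{\rm m\,s^{-1}}$ \cite{Konopliv}.

\item {\bf Errors in the fitted orbit} - The Newtonian motion of the perilune, at most a few degrees per day or about $5\times10^{-3}$ per revolution, is computed on a slightly wrong orbit. Errors in the orbital phase and in the node do not alter its secular part. A radial error of 1 m changes it by a fraction of order $1\ {\rm m}/40\ {\rm km}$ or less. We allow $\delta_4=0.2\times10^{-6}$.
\end{itemize}

Adding the four terms linearly, we obtain
\begin{equation}\label{dLRO}
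\delta_{\rm LRO}=3\times10^{-6}\ \mbox{rad per revolution}\,.
\end{equation}
This is an estimated allowance, to which we attach no formal confidence level. Its largest and least certain part is $\delta_2$. If the symmetry argument is discarded and the entire radiation force is counted as an error, (\ref{dLRO}) becomes $2\times10^{-5}$.

\section{Test on LAGEOS II}

LAGEOS~II has $a=12162$ km, $\epsilon=0.014$ and inclination $i=52.65^\circ$, and makes 2364 revolutions per year. From 13 years of laser ranging, Lucchesi and Peron \cite{LP} found that its perigee rate differs from the GR prediction by
\begin{equation}
3294.95\times\big(-1.2\times10^{-4}\pm2.10\times10^{-3}\pm2.54\times10^{-2}\big)\ {\rm mas\ yr^{-1}}\,,
\end{equation}
where the errors are statistical and systematic. We add them linearly and take twice the sum. Including the central value, this gives $182\ {\rm mas\ yr^{-1}}$, or
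\begin{equation}\label{dL}
\delta_{\rm L}=3.7\times10^{-10}\ \mbox{rad per revolution}\,.
\end{equation}
In the reference Earth model the density exceeds $\rho_0=3350\ {\rm kg\,m^{-3}}$ everywhere below $R_0=6346$ km \cite{PREM}. With $M=5.972\times10^{24}$ kg, Eq.~(\ref{Kmin}) holds with
\begin{equation}\label{KL}
K_0=10.39\,,\qquad a-R_0=5816\ {\rm km}\,.
\end{equation}

Here the bias pointed out in Ref.~\cite{Berge} matters. The Newtonian precession was subtracted with a value of $J_2$ measured by GRACE at $r_G\simeq6850$ km, where the quadrupole part of the Yukawa field is still present. In the multipole expansion of $e^{-\beta q}/q$, the $l=2$ term is the Newtonian one multiplied by ${\cal A}(\beta s)\,{\cal B}(\beta r)$, where
\begin{equation}
{\cal A}(x)=\frac{15}{x^5}\big[(x^2+3)\sinh x-3x\cosh x\big]\,,\qquad {\cal B}(y)=\Big(1+y+\frac{y^2}3\Big)e^{-y}\,.
\end{equation}
The function ${\cal A}$ is increasing, and the quadrupole density of a flattened, stably stratified Earth has one sign. The apparent change of $J_2$ therefore obeys
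\[
|\Delta J_2|\leq|\alpha|\,J_2\,{\cal A}(\beta R_\oplus)\,{\cal B}(\beta r_G)\,.
\]
The shift per revolution due to $J_2$ is $\frac{3\pi}2J_2(R_\oplus/a)^2(5\cos^2i-1)=1.18\times10^{-3}$. It follows that the residual has magnitude at least $|\alpha|(K_{\rm min}-K_b)$, with
\begin{equation}\label{Kb}
K_b=1.18\times10^{-3}\,{\cal A}(\beta R_\oplus)\,{\cal B}(\beta r_G)\,.
\end{equation}
For $\lambda=700$, 1000 and 1500 km one finds $K_b=1.8\times10^{-4}$, $3.0\times10^{-4}$ and $4.8\times10^{-4}$, which is at most 8\% of $K_{\rm min}$. Near $\lambda=500$ km the two terms become comparable and can cancel. We thus use LAGEOS~II only for $\lambda\geq700$ km, with $K_{\rm min}-K_b$ in place of $K_{\rm min}$ in (\ref{bound}).

\section{Bounds on the gravitational models}

Table~\ref{tab} collects the limits that follow from (\ref{bound}). They hold for either sign of $\alpha$ and for any theory with the potential (\ref{yuk}). The interval covered corresponds to masses between $1.3\times10^{-13}$ and $10^{-11}$ eV.

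\begin{table}[h]
\caption{Bounds on the Yukawa strength from Eqs.~(\ref{Kmin}), (\ref{dLRO}) and (\ref{dL}). For LAGEOS~II the third column is $K_{\rm min}-K_b$. The earlier limit is the stronger of the Earth--LAGEOS bound (\ref{EL}), marked E, and the point-source LAGEOS~II bound, marked P. The latter is evaluated with the same tolerance (\ref{dL}), which includes the systematic error.}
\label{tab}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$\lambda$ (km) & Orbit & $K\geq$ & $|\alpha|\lesssim$ & Earlier limit & Gain\\
\hline\hline
20 & LRO & 0.049 & $6.1\times10^{-5}$ & $2.1\times10^{-4}$ (E) & 3\\
30 & LRO & 0.168 & $1.8\times10^{-5}$ & $1.4\times10^{-4}$ (E) & 8\\
50 & LRO & 0.515 & $5.8\times10^{-6}$ & $8.5\times10^{-5}$ (E) & 15\\
100 & LRO & 1.30 & $2.3\times10^{-6}$ & $4.2\times10^{-5}$ (E) & 18\\
200 & LRO & 2.06 & $1.5\times10^{-6}$ & $2.1\times10^{-5}$ (E) & 14\\
500 & LRO & 2.30 & $1.3\times10^{-6}$ & $8.5\times10^{-6}$ (E) & 6\\
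\hline
700 & LAGEOS II & $2.11\times10^{-3}$ & $1.8\times10^{-7}$ & $6.1\times10^{-6}$ (E) & 34\\
1000 & LAGEOS II & $2.58\times10^{-2}$ & $1.4\times10^{-8}$ & $1.5\times10^{-7}$ (P) & 10\\
1500 & LAGEOS II & 0.164 & $2.3\times10^{-9}$ & $6.0\times10^{-9}$ (P) & 2.6\\
\hline
\end{tabular}
\end{table}

The existence of an improvement does not depend on our estimate of the radiation force. With the pessimistic value $\delta_{\rm LRO}=2\times10^{-5}$, the lunar limits are still stronger than (\ref{EL}) from 30 to 300 km, by a factor of 2.7 at 100 km.

\subsection{Coupling of the scalar field to curvature}

Consider the branch $\sqrt\xi+\eta<1$ of STFOG. On it $D>0$, and the lighter scalar mode reduces to $\phi$ when $\xi\to0$. Since $B\geq\sqrt D$, the other two modes have $\alpha_+\geq1/3$ and $\alpha_Y=-4/3$. Barring tuned cancellations, torsion balances confine them to sub-millimetre ranges \cite{Lee}, and only $m_-$ can act on a satellite. From (\ref{BD}) and (\ref{modes}),
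\begin{equation}
|\alpha_-|=\frac{B-\sqrt D}{6\sqrt D}=\frac{2\xi}{3\sqrt D\,(B+\sqrt D)}\,.
\end{equation}
Now $D=(1-\xi)^2-\eta^2(2+2\xi-\eta^2)\leq(1-\xi)^2$, so that $\sqrt D\leq1$ and $B+\sqrt D\leq2$. Therefore
\begin{equation}
f_{R\phi}^2=\frac\xi3\leq|\alpha_-|
\end{equation}
on the whole branch. Table~\ref{tab} thus bounds a coefficient of the action, independently of $\eta$. For example,
\begin{equation}
|f_{R\phi}|\lesssim1.5\times10^{-3}\quad(m_-^{-1}=100\ {\rm km})\,,\qquad |f_{R\phi}|\lesssim1.2\times10^{-4}\quad(m_-^{-1}=1000\ {\rm km})\,.
\end{equation}

\subsection{Non-commutative geometry}

The gravitational part of the spectral action \cite{CCM} contains the square of the Weyl tensor. Its weak-field potential is (\ref{yuk}) with $\alpha=-4/3$, so that $\beta$ is the only free parameter \cite{LSS}. The lunar bound requires $\frac43K\leq\delta_{\rm LRO}$.

The threshold lies at a range of a few kilometres, comparable with the lunar relief. We therefore take $R_0=1728$ km, below the lowest point of the surface \cite{LOLA}. At such ranges only the matter under the perilune contributes appreciably, and the matter omitted there would increase the shift. For $\lambda=5$ km one has ${\cal I}(14)=1.78\times10^4$ and $e^{-119.4/5}=4.26\times10^{-11}$, and (\ref{Kmin}) gives
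\[
|\Delta\theta_p|\geq\frac43K_{\rm min}\simeq4.1\times10^{-6}>\delta_{\rm LRO}\,.
\]
The shift grows steeply with $\lambda$, and it remains far above the tolerance until the LAGEOS~II and planetary bounds take over. Hence
\begin{equation}\label{ncsg}
\beta>2\times10^{-4}\ {\rm m^{-1}}\,.
\end{equation}
The dependence on the error budget is logarithmic: the pessimistic tolerance only moves the threshold from 5 to 6 km. The bound (\ref{ncsg}) exceeds those of Refs.~\cite{CLT,ZhuLi} by six orders of magnitude, and the Gravity Probe B bound $\beta\gtrsim10^{-6}\,{\rm m^{-1}}$ \cite{LSS} by two. It does not compete with the laboratory result $\beta\gtrsim10^4\,{\rm m^{-1}}$ \cite{Lee}, which applies because the strength in NCSG is of order one.

\section{Conclusions}

We have studied the pericentre shift caused by the Yukawa modes of Extended Theories of Gravity when the orbit passes close to an extended source. The shift obeys the lower bound (\ref{Kmin}), which requires only a minimum density of the source and is not suppressed by the ratio of the range to its radius.

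For ranges between 20 and 1500 km, to which the planets are insensitive, LRO and LAGEOS~II give limits on $|\alpha|$ that run from $6\times10^{-5}$ to $2\times10^{-9}$. They improve on the earlier limits by factors of about 3 to 30, and to our knowledge they are the strongest on a composition-independent force in this interval. In STFOG they bound the coupling $f_{R\phi}$ of the light scalar field. In NCSG they raise the precession bound on $\beta$ from $10^{-10}$ to $2\times10^{-4}\,{\rm m^{-1}}$, while the laboratory bound remains the strongest.

We have not refitted any tracking data. The limits for $\lambda\geq700$ km rest on a published measurement and its published errors. Those at shorter ranges, and the bound (\ref{ncsg}), are conditional on the orbit accuracies (\ref{overlap}) and on the estimates of Section III\,B. They also require that no once-per-revolution empirical acceleration larger than our allowance was absorbed in the reconstruction. A joint fit of the LRO and GRAIL data with $\alpha$ as a free parameter would replace these estimates with a confidence interval, and may well tighten the limits, since we have added all errors with the same sign.

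\begin{thebibliography}{99}
\bibitem{ETG} S. Capozziello and M. De Laurentis, Phys. Rep. {\bf 509}, 167 (2011).
\bibitem{Stelle} K. S. Stelle, Gen. Rel. Grav. {\bf 9}, 353 (1978).
\bibitem{FOG} S. Capozziello, G. Lambiase, M. Sakellariadou, An. Stabile and Ar. Stabile, Phys. Rev. D {\bf 91}, 044012 (2015).
\bibitem{CLT} A. Capolupo, G. Lambiase and A. Tedesco, arXiv:2207.06957.
\bibitem{AM} G. S. Adkins and J. McDonnell, Phys. Rev. D {\bf 75}, 082001 (2007).
\bibitem{TCL} A. Tedesco, A. Capolupo and G. Lambiase, Eur. Phys. J. C {\bf 84}, 311 (2024).
\bibitem{ZhuLi} J. Zhu and H. Li, arXiv:2601.05750.
\bibitem{Fienga} A. Fienga and O. Minazzoli, arXiv:2303.01821.
\bibitem{Lee} D. J. Kapner et al., Phys. Rev. Lett. {\bf 98}, 021101 (2007); J. G. Lee et al., Phys. Rev. Lett. {\bf 124}, 101101 (2020).
\bibitem{FT} E. Fischbach and C. L. Talmadge, {\it The Search for Non-Newtonian Gravity} (Springer, New York, 1999).
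\bibitem{AHN} E. G. Adelberger, B. R. Heckel and A. E. Nelson, Annu. Rev. Nucl. Part. Sci. {\bf 53}, 77 (2003).
\bibitem{recent} J. Murata, T. Fujiie and S. Suzuki, arXiv:2605.18212; A. Banerjee, S. Mukherjee and S. Stelzl, arXiv:2611.14473.
\bibitem{Rapp} R. H. Rapp, Geophys. Res. Lett. {\bf 14}, 730 (1987).
\bibitem{early} L. Iorio, arXiv:gr-qc/0201081; N. I. Kolosnitsyn and V. N. Melnikov, arXiv:gr-qc/0302048.
\bibitem{Iorio} L. Iorio, JHEP {\bf 05}, 073 (2012), arXiv:1109.6249.
\bibitem{LP} D. M. Lucchesi and R. Peron, Phys. Rev. D {\bf 89}, 082002 (2014); see also Phys. Rev. Lett. {\bf 105}, 231103 (2010).
\bibitem{Berge} J. Berg\'e, P. Brax, M. Pernot-Borr\`as and J.-P. Uzan, arXiv:1808.00340.
\bibitem{Fayet} P. Fayet, arXiv:2603.21275.
\bibitem{LB} D. M. Lucchesi and G. Balmino, Planet. Space Sci. {\bf 54}, 581 (2006).
\bibitem{Burrage} C. Burrage, A. Macdonald and E. Todarello, arXiv:2605.28248.
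\bibitem{LiZhao} G. Li and H. Zhao, arXiv:gr-qc/0505090.
\bibitem{Sloj} S. Slojkowski, {\it Lunar Reconnaissance Orbiter Orbit Determination Accuracy Analysis}, NASA NTRS 20140008968 and 20140008962 (2014).
\bibitem{Maz} E. Mazarico et al., Planet. Space Sci. {\bf 162}, 2 (2018); J. Geod. {\bf 86}, 193 (2012).
\bibitem{Wiecz} M. A. Wieczorek et al., Science {\bf 339}, 671 (2013).
\bibitem{LOLA} D. E. Smith et al., Icarus {\bf 283}, 70 (2017).
\bibitem{LK} A. L\"ocher and J. Kusche, J. Geod. {\bf 92}, 989 (2018).
\bibitem{Lemoine} F. G. Lemoine et al., J. Geophys. Res. Planets {\bf 118}, 1676 (2013).
\bibitem{Konopliv} A. S. Konopliv et al., J. Geophys. Res. Planets {\bf 118}, 1415 (2013).
\bibitem{PREM} A. M. Dziewonski and D. L. Anderson, Phys. Earth Planet. Inter. {\bf 25}, 297 (1981).
\bibitem{CCM} A. H. Chamseddine, A. Connes and M. Marcolli, Adv. Theor. Math. Phys. {\bf 11}, 991 (2007).
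\bibitem{LSS} G. Lambiase, M. Sakellariadou and A. Stabile, JCAP {\bf 12}, 020 (2013).
\end{thebibliography}

\end{document}
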